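# A short proof of the ellipticity theorem for the Strominger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia-Fernandez, Rubio and Tipler proved that the infinitesimal deformations of a solution of the Strominger system form the first cohomology of an elliptic complex, and extended this complex to define an obstruction space. We give a short proof that never computes the full linearized system. The extended complex comes from one identity valid for all configurations, and its symbol is triangular with three elementary diagonal rows. The same identity shows that the second cohomology contains the obstructions to all orders. We also give a direct proof of their companion theorem on Killing spinors.

## 1. The theorem

Let $M$ be a compact oriented 6-manifold with tangent bundle $T$. Let $P$ be a principal $G$-bundle on $M$, and $c$ an invariant symmetric bilinear form on $\mathfrak g$. A *configuration* $x=(\Omega,\theta,\omega)$ consists of:

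- a locally decomposable complex 3-form $\Omega$ with $\Omega\wedge\bar\Omega$ nowhere zero, hence of type $(3,0)$ for a unique almost complex structure $J$;
- a connection $\theta$ on $P$, with curvature $F$;
- a positive $(1,1)$-form $\omega$, with metric $g$.

We let $J$ act on $(p,q)$-forms as $i^{q-p}$, write $\Lambda_\omega$ for contraction with $\omega$, and define $|\Omega|$ by $|\Omega|^2\omega^3=6i\,\Omega\wedge\bar\Omega$. The Strominger system is

$$d\Omega=0,\quad F^{0,2}=0,\quad F\wedge\omega^2=0,\quad dJd\omega-c(F\wedge F)=0,\quad d(|\Omega|\omega^2)=0.\tag{1}$$

In [GRT], $\theta=A\times\nabla$, where $A$ is a connection on a $K$-bundle $P_K$ and $\nabla$ is a connection on $T$ that is unitary for the varying structure $(J,g)$. There $c(F\wedge F)=\alpha'(\operatorname{tr}R_\nabla\wedge R_\nabla-\operatorname{tr}F_A\wedge F_A)$. Section 4 reduces that setting to ours.

Fix a solution $x$, and put $\mathcal F^k=\bigoplus_{p\ge2}\Lambda^{p,k-p}$. Let $\tilde S^k$ be the space of sections of the sum of the bundles in column $k$ below. Brackets indicate weights.

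| | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| I | $T\,[0]$ | $\mathcal F^3\,[1]$ | $\mathcal F^4\,[2]$ | $\mathcal F^5\,[3]$ | $\mathcal F^6\,[4]$ |
| II (tensored with $\operatorname{ad}P$) | $\Lambda^0\,[1]$ | $\Lambda^1\,[2]$ | $(\Lambda^{0,2}\oplus\Lambda^6)\,[3]$ | $\Lambda^{0,3}\,[4]$ | $0$ |
| III | $0$ | $\Lambda^{1,1}_{\mathbb R}\,[1]$ | $\Lambda^{2,2}_{\mathbb R}\,[3]\oplus\Lambda^5\,[2]$ | $\Lambda^5\,[4]\oplus\Lambda^6\,[3]$ | $\Lambda^6\,[5]$ |

The decomposable 3-forms have tangent space $\mathcal F^3$ at $\Omega$. For fixed $\Omega$, the form $\omega$ ranges over an open subset of $\Lambda^{1,1}_{\mathbb R}$. Hence $(\dot\Omega,\dot\theta,\dot\omega)\mapsto(\dot\Omega,\dot\theta,\dot\omega^{1,1})$ identifies the variations of $x$, pointwise, with $\tilde S^1$. The infinitesimal action of $\operatorname{Aut}P$ is

$$D_0:\tilde S^0\to\tilde S^1,\qquad D_0(V,r)=\big(d\iota_V\Omega,\ d^\theta r+\iota_VF,\ (\mathcal L_V\omega)^{1,1}\big).$$

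Let $L$ be the linearization of (1), and let $S^2$ be $\tilde S^2$ with $\Lambda^{2,2}_{\mathbb R}[3]$ replaced by $\Lambda^4[3]$. The space of infinitesimal deformations is $\ker L/\operatorname{im}D_0$, the cohomology of

$$S^*:\qquad \tilde S^0\xrightarrow{D_0}\tilde S^1\xrightarrow{L}S^2 .$$

We use Douglis–Nirenberg symbols. An operator *respects the weights* if each entry from weight $w$ to weight $w'$ has order at most $w'-w$. Its symbol keeps the terms of exactly that order, with $d$ replaced by $\xi\wedge$. A complex is *elliptic* if its symbol sequence is exact for every real covector $\xi\neq0$. On a compact manifold an elliptic complex has finite-dimensional cohomology. This is standard: conjugating by $(1+\Delta)^{w/2}$, with $\Delta$ a connection Laplacian, gives an ordinary elliptic complex of order zero [AB].

**Theorem A.**

1. *$S^*$ is a complex, elliptic at its middle term.*
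2. *It has a natural extension to an elliptic complex*
$$0\to\tilde S^0\xrightarrow{D_0}\tilde S^1\xrightarrow{D_1}\tilde S^2\xrightarrow{D_2}\tilde S^3\xrightarrow{D_3}\tilde S^4\to0$$
*with $H^1(\tilde S^*)=H^1(S^*)$. In particular $H^1(S^*)$ and $H^2(\tilde S^*)$ are finite-dimensional.*
3. *A path of configurations through $x$ that solves (1) modulo $t^k$, $k\geq2$, determines a class in $H^2(\tilde S^*)$. This class vanishes exactly when the path can be corrected at order $t^k$ to solve (1) modulo $t^{k+1}$.*

*The same holds in the setting of [GRT], where $\nabla$ is constrained to be unitary.*

### Previous work

Parts 1 and 2 are [GRT, Theorem 1.1]. The proof there is the only one I know of. Later ellipticity results concern other complexes: for a fixed complex manifold [GRST], for the $G_2$ system [CGT], and for an operator $\bar D$ of Dolbeault type [CMPS].

The original proof has four stages:

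- It computes the linearization, first for an abelian model and then for a groupoid action.
- It checks exactness of the symbol in degree one using a basis.
- It finds the extension by computing the $(1,3)$-part of the linearized Bianchi identity.
- It obtains ellipticity in the other degrees from the complexes of Goto, Huang and Kim and a rank count.

### What is new

The main simplification is to write the Bianchi identity so that, *even for non-integrable $J$*, its $(1,3)$-part is an algebraic multiple of the other equations. The extension is then just $d^2=0$ and $d^\theta F=0$. No variation of $J$ is computed, and no other elliptic complex is quoted. Part 3 follows at once, whereas [GRT] takes $H^2(\tilde S^*)$ as the definition of the obstruction space.

Several ingredients are borrowed. Rows I and II are the complexes of Goto and Kim used in [GRT], and the step of wedging with $J\xi$ in row III is also from [GRT]. On complex manifolds, the Bianchi identity is written with a form of type $(3,0)+(2,1)$ in [GRT2]. Triangular symbol arguments are standard; see [OLMS, Br] for the $G_2$ system. Section 4 uses the familiar comparison of metrics by polar decomposition, as in Bourguignon–Gauduchon.

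## 2. The complex

Let $y=(\Omega,\theta,\omega)$ be *any* configuration, and take types with respect to its $J$. Put

$$\rho=(d\omega)^{3,0}+(d\omega)^{2,1},\qquad \Gamma=-2i\,d\rho-c(F\wedge F).$$

The 4-form $\Gamma$ is closed. It is real because $\rho+\bar\rho=d\omega$ is closed. Define

$$\mathcal E(y)=(\alpha,\beta,\varepsilon,\gamma,\delta)=\big(d\Omega,\ F^{0,2},\ F\wedge\omega^2,\ \Gamma^{2,2},\ d(|\Omega|\omega^2)\big).$$

A tensor $\nu=\sum\nu^j\otimes Z_j\in\Lambda^{0,2}\otimes T^{1,0}$ acts on forms by $\nu\lrcorner\sigma=\sum\nu^j\wedge\iota_{Z_j}\sigma$. For any 4-form $\alpha$, let $\nu(\alpha)$ be the unique such tensor with $\nu(\alpha)\lrcorner\Omega=\alpha^{2,2}$. On arbitrary forms of the same degrees as the entries of $\mathcal E(y)$, define linear operators

$$Q_y(\alpha,\beta)=4\operatorname{Re}\big(i\,\nu(\alpha)\lrcorner(d\omega)^{2,1}+c(\beta\wedge F^{1,1})\big),$$

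$$B_y(\alpha,\beta,\varepsilon,\gamma,\delta)=\big(d\alpha,\ \ (d^\theta\beta)^{0,3}+\nu(\alpha)\lrcorner F^{1,1},\ \ d(\gamma-Q_y(\alpha,\beta)),\ \ d\delta\big).$$

**Lemma.** *Every configuration satisfies $B_y\,\mathcal E(y)=0$. Moreover, with $(\alpha,\beta,\varepsilon,\gamma,\delta)=\mathcal E(y)$,*

$$dJd\omega-c(F\wedge F)=\gamma-Q_y(\alpha,\beta)+4\,d\operatorname{Im}\big(\nu(\alpha)\lrcorner\omega\big).\tag{2}$$

*Proof.* The operator $d$ lowers the holomorphic degree by at most one. Its component of bidegree $(-1,2)$ is a derivation that kills functions and $(0,1)$-forms, so it equals $N\lrcorner$ for a tensor $N$. Applying it to $\Omega$ gives $N=\nu(\alpha)$. Therefore

$$\Gamma^{1,3}=-2i\,\nu(\alpha)\lrcorner(d\omega)^{2,1}-2c(\beta\wedge F^{1,1}).$$

Since $\Gamma$ is real, $\Gamma=\gamma-Q_y(\alpha,\beta)$. The four entries of $B_y\mathcal E(y)$ are thus $dd\Omega$, $(d^\theta F)^{0,3}$, $d\Gamma$ and $dd(|\Omega|\omega^2)$. All four vanish.

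Comparing types gives $Jd\omega=i\,d\omega-2i\rho+4\operatorname{Im}(d\omega)^{0,3}$. Apply $d$ and use $(d\omega)^{0,3}=\nu(\alpha)\lrcorner\omega$ to obtain (2). ∎

By (2), the system (1) is equivalent to $\mathcal E=0$. The equivalence also holds modulo any power of $t$ along a path. At the solution $x$, define

$$D_1=d\mathcal E_x,\qquad D_2=B_x,\qquad D_3(\alpha,\beta,\gamma,\delta)=(d\alpha,d\gamma).$$

These operators involve no choices.

**They form a complex.** Symmetries preserve solutions, so $D_1D_0=0$. Also $D_3D_2=0$, because $d^2=0$.

Now let $x_t$ be a smooth path with $x_0=x$ and $\mathcal E(x_t)=t^k o+O(t^{k+1})$, where $k\ge1$. The entries of $\mathcal E(x_t)$ have the types in column 2 with respect to $J_t$. Dividing by $t^k$ and letting $t\to0$ shows that $o\in\tilde S^2$. Doing the same in $B_{x_t}\mathcal E(x_t)=0$ gives

$$D_2\,o=0.$$

For $k=1$, this says that $D_1$ takes values in $\tilde S^2$ and that $D_2D_1=0$.

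**Obstructions.** For $k\geq2$, changing the path at order $t^k$ by $s\in\tilde S^1$ replaces $o$ by $o+D_1s$. So $[o]\in H^2(\tilde S^*)$ is the class required in part 3.

**Comparison with $S^*$.** Differentiate (2) at $x$, where $\alpha,\beta,\gamma$ vanish. This gives $L=jD_1$, where $j:\tilde S^2\to S^2$ replaces $\gamma$ by the right side of (2), with $y=x$.

Since $J$ is integrable at $x$, the last two terms of (2) have type $(3,1)+(1,3)$. Hence $D_1=pL$, where $p$ projects $\Lambda^4$ onto $\Lambda^{2,2}_{\mathbb R}$. Both $j$ and $p$ respect the weights. So $L$ and $D_1$ have the same kernel, and so do their symbols.

Thus $H^1(S^*)=H^1(\tilde S^*)$, and it remains only to prove that $\tilde S^*$ is elliptic.

## 3. Ellipticity

The definition of $\mathcal E$ shows the following dependences:

- $\alpha$ depends only on the 1-jet of $\Omega$, and $\delta$ only on the 1-jet of $(\Omega,\omega)$;
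- $\beta$ and $\varepsilon$ depend on the 1-jet of $\theta$, and only pointwise on $(\Omega,\omega)$;
- $\gamma$ depends on the 2-jet of $(\Omega,\omega)$ and the 1-jet of $\theta$.

So $D_1$ respects the weights, and its symbol maps each row of the table into that row and the rows below it. The formulas for $D_0,D_2,D_3$ show the same for them.

A triangular complex is exact if its diagonal rows are exact. Indeed, the highest nonzero component of a cocycle is a cocycle of its own row, so it can be removed by subtracting a coboundary, and one repeats. We therefore check the three rows.

Fix a real covector $\xi\ne0$. Choose $Z\in T^{0,1}$ with $\xi(Z)=1$, and put $\chi=\xi\wedge J\xi=2i\,\xi^{1,0}\wedge\xi^{0,1}$. Note that $\chi\wedge\omega^2\neq0$.

**Row I.** Identify $T$ with $\mathcal F^2$ by $V\mapsto\iota_V\Omega$. The row becomes $(\mathcal F^\bullet,\xi\wedge)$. It is exact because $\iota_Z$ preserves $\mathcal F^\bullet$ and is a contracting homotopy.

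**Row II.** Omitting the factor $\operatorname{ad}P$, the maps are

$$r\mapsto r\xi,\qquad a\mapsto\big(\xi^{0,1}\wedge a^{0,1},\ \xi\wedge a\wedge\omega^2\big),\qquad(\beta,\varepsilon)\mapsto\xi^{0,1}\wedge\beta .$$

The same homotopy shows that $(\Lambda^{0,\bullet},\xi^{0,1}\wedge)$ is exact. So the last map is onto, and the first component of the middle map has image $\ker(\xi^{0,1}\wedge)$ and kernel $\mathbb R\xi\oplus\mathbb RJ\xi$. The second component kills $\xi$ and maps $\mathbb RJ\xi$ isomorphically onto $\Lambda^6$. Hence the row is exact.

**Row III.** Here $\Omega$ and $\theta$ are fixed and $\omega$ varies by $\tau\in\Lambda^{1,1}_{\mathbb R}$. Then $\gamma$ varies by $2i\partial\bar\partial\tau$ and $\log|\Omega|$ by $-\frac12\Lambda_\omega\tau$. The row is

$$0\to\Lambda^{1,1}_{\mathbb R}\xrightarrow{\sigma_1}\Lambda^{2,2}_{\mathbb R}\oplus\Lambda^5\xrightarrow{\sigma_2}\Lambda^5\oplus\Lambda^6\xrightarrow{\sigma_3}\Lambda^6\to0 .$$

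Its terms have dimensions $9,15,7,1$, and

$$\sigma_1\tau=\Big(\chi\wedge\tau,\ |\Omega|\,\xi\wedge\big(2\tau\wedge\omega-\tfrac12(\Lambda_\omega\tau)\omega^2\big)\Big),$$

$$\sigma_2(\gamma,\delta)=(\xi\wedge\gamma,\ \xi\wedge\delta),\qquad\sigma_3(\gamma,\delta)=\xi\wedge\gamma .$$

*The map $\sigma_1$ is injective.* Suppose $\sigma_1\tau=0$. Wedge the second component with $J\xi$ and use $\chi\wedge\tau=0$. This gives $\Lambda_\omega\tau=0$. A primitive $(1,1)$-form satisfies $\tau\wedge\omega=-{*\tau}$, so the second component now says $\iota_{\xi^\sharp}\tau=0$. By type, $\iota_{J\xi^\sharp}\tau=0$ as well. Contracting $\chi\wedge\tau=0$ with these two vectors gives $\tau=0$.

*The kernel of $\sigma_2$ has dimension 9.* By type, $\xi\wedge\gamma=0$ means $\xi^{1,0}\wedge\gamma=\xi^{0,1}\wedge\gamma=0$. Equivalently, $\gamma$ is $\chi$ times a real $(1,1)$-form on the $\mathbb C^2$ orthogonal to $\xi$ and $J\xi$. This gives four dimensions. The 5-forms killed by $\xi\wedge$ give five more.

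Consequently $\operatorname{im}\sigma_1=\ker\sigma_2$, and $\sigma_2$ has rank 6. Since $\sigma_3$ is onto, its kernel also has dimension 6. The row is exact.

This proves Theorem A for the system (1). ∎

## 4. The unitary connection on the tangent bundle

In the setting of [GRT], take $G=K\times\mathrm U(3)$ and $P=P_K\times_MP_{\mathrm U(3)}$, where $P_{\mathrm U(3)}$ is the unitary frame bundle of the fixed solution. For $(J',g')$ near $(J,g)$, put

$$b=\tfrac12(1-J'J),\qquad u=b\,(b^*b)^{-1/2},$$

where $b$ is regarded as a map $(T,g)\to(T,g')$. Since $bJ=J'b$, the map $u:(T,J,g)\to(T,J',g')$ is unitary.

So $\nabla'\mapsto u^{-1}\nabla'u$ identifies $(J',g')$-unitary connections with connections on the fixed bundle $P_{\mathrm U(3)}$. It only conjugates the curvature. It therefore turns the equations of [GRT], and their linearization at $x$, into ours.

The derivative $\dot u$ is the sum of an antilinear and a Hermitian endomorphism, so it has no $\mathfrak u(3)$-component. Thus the variation $\dot\nabla+\nabla\dot u$ of $u^{-1}\nabla'u$ is the $\mathfrak u(3)$-component of $\dot\nabla$. This is the coordinate used in [GRT].

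Finally, the symmetries at $x$ are the automorphisms of $P_K$ and the unitary gauge transformations of $T$. A vector field $V$ moves $\nabla$ by

$$\mathcal L_V\nabla=\iota_VR_\nabla+d^\nabla(\nabla_V-\mathcal L_V).$$

The infinitesimal action is therefore $D_0\Phi$, where $\Phi(V,r)=(V,r+\kappa V)$ and $\kappa V$ is the $\mathfrak u(3)$-component of the endomorphism $\nabla_V-\mathcal L_V$. For any first-order operator $\kappa$, both $\Phi$ and $\Phi^{-1}$ respect the weights. Replacing $D_0$ by $D_0\Phi$ thus changes neither ellipticity nor cohomology. This completes the proof of Theorem A. ∎

*Remark.* The resulting extension is that of [GRT, §3.3], up to two coefficients. There $D_2$ is printed with the opposite sign on $\nu(\alpha)\lrcorner F$, and with a factor $\frac12$ on $c(\beta\wedge F)$ that is absent from their §2.4. The Lemma gives the coefficients for which $D_2D_1=0$.

## 5. The companion theorem on Killing spinors

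This section proves [GRT, Theorem 1.2] and is independent of the preceding ones. The underlying spinorial equivalence is due to Hull and Strominger [H, S]. We evaluate the bracket once at a point, instead of computing the whole generalized connection (compare [GF2]).

### Definitions

Let $M$ be connected and spin, and let $c$ be nondegenerate. Let $E$ be a transitive Courant algebroid obtained by reduction from $P$.

By [GF1], an admissible generalized metric $E=V_+\oplus V_-$ determines a triple $(g,H,\theta)$ with $dH=c(F\wedge F)$, and a splitting $E=T\oplus\operatorname{ad}P\oplus T^*$. Every such triple occurs for some $E$. We take $g$ Riemannian. Writing $X_\pm=X\pm gX$, we have $V_+=\{X_++r\}$ and $V_-=\{X_-\}$. The pairing, and the part of the bracket that we need, are

$$\langle X+r+\xi,\,X+r+\xi\rangle=\xi(X)+c(r,r),$$

$$[X+r+\xi,\,Y+\lambda]\equiv[X,Y]+\mathcal L_X\lambda-\iota_Yd\xi+\iota_Y\iota_XH-2c(\iota_YF,r)\pmod{\operatorname{ad}P}.$$

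Identify $V_-$ with $T$, so that the pairing becomes $-g$. The Gualtieri–Bismut connection $D^B$ preserves $V_\pm$, and on $V_-$ it is given by

$$D^B_{X_++r}Y_-=[X_++r,Y_-]_-,\qquad D^B_{X_-}Y_-=[X_+,Y_-]_-,$$

where the outer subscript denotes projection to $V_-$. Its torsion is

$$\mathcal T(a,b,e)=\langle D^B_ab-D^B_ba-[a,b],e\rangle+\langle D^B_ea,b\rangle .$$

Given a function $\phi$, the connection $D^\phi$ of [GRT] acts on $V_-$ as $D^B-\frac13\mathcal T$, plus the Weyl term $\frac25\big(d\phi(Y)X-g(X,Y)d\phi^\sharp\big)$ in the direction $X_-$.

The *Killing spinor equations* for a half-spinor $\eta\ne0$ of $V_-$ say that $\eta$ is $D^\phi$-parallel along $V_+$ and is annihilated by the Dirac operator of $D^\phi$ along $V_-$. The first condition makes $|\eta|$ constant, so we take $|\eta|=1$.

We use the Clifford relation $\xi\cdot\xi=|\xi|^2$ and the standard consequences of $\mathrm{Spin}(6)=\mathrm{SU}(4)$ [LM, §IV.9]:

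- The spinor $\eta$ determines an $\mathrm{SU}(3)$-structure $(\omega,\psi)$ with $|\psi|=1$. Every $\mathrm{SU}(3)$-structure arises this way, for the spin structure it induces.
- The $(1,0)$-forms annihilate $\eta$, and $\sigma\mapsto\sigma\cdot\eta$ is injective on $\Lambda^{0,\bullet}$.
- A metric connection preserves $\eta$ exactly when it preserves $\omega$ and $\psi$.

**Theorem B.** *The Killing spinor equations hold if and only if $H=Jd\omega$ and $(e^{2\phi}\psi,\theta,\omega)$ solves (1). Every solution of (1) arises in this way, and solutions are exchanged by automorphisms of $E$.*

The formulas in [GRT] have the opposite sign for the unknown $\phi$, which does not affect the equivalence. Any ansatz for $\theta$, such as $\theta=A\times\nabla$ with $\nabla$ unitary, can be imposed on both sides.

### Proof

**Step 1: the operators.** At a point where $\nabla^gX=\nabla^gY=0$, the bracket gives

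$$\langle[X_\pm+r,Y_-],Z_-\rangle=\tfrac12H(X,Y,Z)-c(F(Y,Z),r).$$

Hence $\mathcal T=H$ on $V_-$. By the definition of $D^B$, also $\mathcal T(V_+,V_-,V_-)=0$. Put $\nabla^-=\nabla^g-\frac12g^{-1}H$. For a 2-form $\sigma$, the endomorphism $Y\mapsto\sigma(Y,\cdot)^\sharp$ acts on spinors as $-\frac12\sigma\cdot$. Therefore

$$D^\phi_{X_++r}\eta=\nabla^-_X\eta-\tfrac12c(F,r)\cdot\eta,\qquad D^\phi_{X_-}\eta=\nabla^-_X\eta-\tfrac16\iota_XH\cdot\eta+\tfrac15(gX\wedge d\phi)\cdot\eta .$$

In an orthonormal frame, $\sum e^k\cdot\iota_kH=3H$ and $\sum e^k\cdot(e^k\wedge d\phi)=5\,d\phi$. So the Killing spinor equations are

$$\nabla^-\eta=0,\qquad F\cdot\eta=0,\qquad(H-2d\phi)\cdot\eta=0.\tag{3}$$

**Step 2: types.** Choose the frame so that the forms $\zeta^j=e^{2j-1}+ie^{2j}$ span $\Lambda^{1,0}$. Then $\zeta^j\cdot\eta=0$ and $e^{2j-1}\cdot e^{2j}\cdot\eta=i\eta$. Evaluating on monomials in the $\zeta^j,\bar\zeta^j$ gives

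$$F\cdot\eta=(F^{0,2}+i\Lambda_\omega F)\cdot\eta,\qquad H\cdot\eta=(H^{0,3}+i\Lambda_\omega H)\cdot\eta.\tag{4}$$

Thus $F\cdot\eta=0$ is equivalent to $F^{0,2}=0$ and $F\wedge\omega^2=0$.

Since $\nabla^-$ has torsion $-H$, every form $\sigma$ satisfies

$$d\sigma=\sum e^k\wedge\nabla^-_k\sigma-\sum\iota_kH\wedge\iota_k\sigma.\tag{5}$$

Suppose (3) holds. Then $\nabla^-J=0$, and $H^{0,3}=0$ by (4). So $[X,Y]=\nabla^-_XY-\nabla^-_YX+H(X,Y,\cdot)^\sharp$ has type $(0,1)$ whenever $X$ and $Y$ do, and $J$ is integrable. Also, (5) gives $d\omega=-JH$, that is, $H=Jd\omega$.

Conversely, if $J$ is integrable and $H=Jd\omega$, then $\nabla^-$ is the Bismut connection, which preserves $J$ [Ga]. In both directions we may therefore assume that $J$ is integrable, $H=Jd\omega$ and $\nabla^-J=0$. The fourth equation of (1) is then $dH=c(F\wedge F)$, which holds on $E$.

**Step 3: two 1-forms.** Write $\nabla^-\psi=ia\otimes\psi$ with $a$ real. Let $\vartheta=\Lambda_\omega d\omega$ be the Lee form, so that $d(\omega^2)=\vartheta\wedge\omega^2$ and $(i\Lambda_\omega H)^{0,1}=-\vartheta^{0,1}$.

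By type, $H\wedge\psi=0$. Apply $\Lambda_\omega=\frac12\sum\iota_{Je_k}\iota_{e_k}$ to this equation and use $\iota_{JX}\psi=i\,\iota_X\psi$. The result is

$$\sum\iota_kH\wedge\iota_k\psi=i\Lambda_\omega H\wedge\psi=-\vartheta\wedge\psi .$$

Put $\Omega=e^{2\phi}\psi$ and $\mu=\vartheta+2d\phi$. Then (4) and (5) give

$$(H-2d\phi)\cdot\eta=-\mu\cdot\eta,\qquad d(|\Omega|\omega^2)=|\Omega|\,\mu\wedge\omega^2,\qquad d\Omega=(ia+\mu)\wedge\Omega .$$

Since $a$ and $\mu$ are real, the remaining equations of (3) and the remaining equations of (1) both say $a=\mu=0$. This proves the equivalence.

Given a solution of (1), take $H=Jd\omega$, $\psi=\Omega/|\Omega|$ and $\phi=\frac12\log|\Omega|$ to obtain a Killing spinor. Finally, $D^\phi$ is built from the bracket, pairing, anchor, $V_+$ and $\phi$ alone, so automorphisms of $E$ carry solutions to solutions. ∎
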